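\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{Regularization and Complexity Analysis of the Ensemble Kalman Inversion for Nonlinear Ill-Posed Problems}
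\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ensemble Kalman inversion is routinely applied to nonlinear ill-posed problems with noisy data, and is stopped early to avoid overfitting. We prove that this procedure is a regularization method of optimal order. We study the discrete algorithm with perturbed observations and finitely many particles drawn from the prior, without inflation, localization or a penalty term. The forward operator satisfies a standard local nonlinearity condition from the theory of Newton-type methods. For mildly ill-posed problems, the discrepancy principle gives the optimal rate under bounded noise, and an a priori stopping rule gives the minimax rate under white noise. If the data resolve $m$ modes of the unknown, then $O(m)$ particles and $O(\log m)$ iterations suffice. This ensemble size is of optimal order, and the total number of forward evaluations is optimal among all derivative-free algorithms up to the logarithm. The error bounds extend to the continuous time limit, and we verify all assumptions for Darcy flow.
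\end{abstract}

\section{Introduction}

Many inverse problems come with a forward model that can be evaluated but whose derivative and adjoint are not available. The ensemble Kalman inversion (EKI) of Iglesias, Law and Stuart \cite{ILS}, which descends from Evensen's filter \cite{Evensen}, is a standard method for this situation. Its typical applications, such as the identification of a permeability field \cite{Oliver}, are nonlinear and ill-posed, and their data are noisy. The iteration must then be stopped early. Iglesias \cite{Iglesias} proposed a variant stopped by the discrepancy principle, guided by an analogy with Hanke's Levenberg--Marquardt scheme \cite{Hanke} and by numerical evidence. Two questions are basic. Does the stopped iteration recover the unknown as accurately as the classical methods that use derivatives \cite{KNS}? How many particles does it need?

Most of the theory concerns linear problems with a fixed ensemble. Schillings and Stuart analysed the deterministic continuous time limit \cite{SS1,SS2}, and Bungert and Wacker described its dynamics in detail \cite{BW}. For perturbed observations, Bl\"omker, Schillings, Wacker and Weissmann \cite{BSWW} proved well-posedness and ensemble collapse, and obtained convergence for exact data by adding variance inflation. They named noisy data, stopping criteria and nonlinear operators as directions for further work. The limits of small step size and of large ensemble size are studied in \cite{BSWW2,DL}. For nonlinear operators, Chada and Tong \cite{CT} and Weissmann \cite{Weissmann} prove convergence of variants of EKI as optimizers of a fixed Tikhonov functional in finite dimension. The methods in \cite{LRT,LLSW} modify the update so that it leaves the span of the initial ensemble. These results do not give reconstruction rates as the noise level tends to zero.

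The work closest to ours is that of Parzer and Scherzer \cite{PS}. They view a deterministic form of EKI as a low-rank approximation of Tikhonov regularization, and prove optimal rates under the discrepancy principle when the sample size is coupled to the regularization parameter. Tienstra and Reich \cite{TR} obtain minimax rates by early stopping along the Gaussian posteriors that underlie the ensemble Kalman--Bucy inversion. Both analyses are linear; the second is extended in \cite{TH} to semilinear equations that can be transformed into linear problems. The role of an effective dimension in a single ensemble update was identified by Al-Ghattas and Sanz-Alonso \cite{AS}. To our knowledge, no optimal regularization rates have been proved for the interacting particle system with perturbed observations, even for linear operators.

This paper answers the two questions above, locally, for a standard class of nonlinear problems. The main results are as follows.
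\begin{itemize}
\item We bound the ensemble covariance in operator norm, with constants independent of all dimensions and of the ensemble size (Theorem \ref{thm:collapse}).
\item We bound the error of the mean and of every particle in terms of the linearized problem (Theorem \ref{thm:main}). Up to logarithms, the ensemble need only be as large as the effective dimension. The bounds are uniform in the step size, and carry over to the limiting stochastic differential equation (Corollary \ref{cor:sde}).
\item For a problem of degree of ill-posedness $a$ and a truth of smoothness $\beta$, the discrepancy principle gives the optimal error $O(\delta^{\beta/(a+\beta)})$ at noise level $\delta$. It does so with $O(\delta^{-1/(a+\beta)})$ particles and $O(\log(1/\delta))$ iterations. Under white noise EKI attains the minimax rate (Theorem \ref{thm:rates}).
\item An ensemble of smaller order cannot reach this accuracy, and no derivative-free algorithm can save more than a logarithmic factor in forward evaluations (Theorem \ref{thm:lower}).
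\item The assumptions hold for Darcy flow in every space dimension (Theorem \ref{thm:darcy}).
\end{itemize}
As in the classical theory, the nonlinear results are \emph{local}: the prior must be concentrated sufficiently near the truth. Our numerical constants are very conservative. We do not claim that the ensemble approximates the posterior distribution.

Section \ref{sec:eki} describes the algorithm and section \ref{sec:problem} the assumptions. Section \ref{sec:collapse} treats the collapse. The error bounds, rates and lower bounds are in section \ref{sec:conv}. Section \ref{sec:darcy} is about Darcy flow, and section \ref{sec:concl} concludes. Appendices \ref{app:aux} and \ref{app:init} contain the concentration estimates. We close this section by stating the inverse problem.

Let $\cX$, $\cY$ and $\cV$ be separable real Hilbert spaces, with $\cV$ dense in $\cY$ and $\|\cdot\|_\cY\le\|\cdot\|_\cV$, so that $\cV\subset\cY\subset\cV^*$. Unmarked norms and adjoints refer to $\cX$ and $\cY$, and $|\cdot|$ is the Euclidean norm. Given a measurable map $\cG:\cX\to\cV$, we wish to recover $u^\dagger\in\cX$ from
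\[
y=\cG(u^\dagger)+\eta,\qquad \eta\in\cV^*.
\]
We consider two noise models. For \emph{bounded noise}, $\|\eta\|\le\delta$, and one may take $\cV=\cY$. For \emph{white noise}, $\eta=\epsilon\xi$ with $\xi$ a standard Gaussian white noise on $\cY$, and the embedding $\cV\subset\cY$ is assumed to be Hilbert--Schmidt. The prior is $\cN(u_*,\cC)$, with $\cC$ of trace class.

\section{The EKI with Perturbed Observations}\label{sec:eki}

Draw $u_0^{(1)},\dots,u_0^{(J)}$ independently from the prior, where $J\ge4$. Let $\bar u_n$ and $\bar\cG_n$ be the empirical means of the $u_n^{(j)}$ and of the $\cG(u_n^{(j)})$, and put
\[
e_n^{(j)}=u_n^{(j)}-\bar u_n,\qquad r_n=\bar u_n-u^\dagger .
\]
Define $E_n:\R^J\to\cX$ and $P_n:\R^J\to\cY$ by
\[
E_nv=\frac1{\sqrt J}\sum_{j=1}^Jv_je_n^{(j)},\qquad
P_nv=\frac1{\sqrt J}\sum_{j=1}^Jv_j\bigl(\cG(u_n^{(j)})-\bar\cG_n\bigr).
\]
The empirical covariances are $C_n^{up}=E_nP_n^*$ and $C_n^{pp}=P_nP_n^*$. The iteration is
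\begin{equation}\label{eq:eki}
u_{n+1}^{(j)}=u_n^{(j)}+C_n^{up}\bigl(C_n^{pp}+h_n^{-1}I\bigr)^{-1}\bigl(y+h_n^{-1/2}\xi_{n+1}^{(j)}-\cG(u_n^{(j)})\bigr),
\end{equation}
where the $\xi_n^{(j)}$ are standard white noises on $\cY$. This is the iteration of \cite{BSWW}, with the noise covariance absorbed into the norm of $\cY$ and the step size. The perturbations, the initial particles and $\eta$ are independent. Let $\cF_n$ be generated by $\eta$, the initial particles and the perturbations up to index $n$.

The step sizes $h_n>0$ are deterministic, with $\sum_nh_n=\infty$. We start the artificial time at some $t_0>0$, put $t_{n+1}=t_n+h_n$, and require
\begin{equation}\label{eq:step}
h_n\le\theta t_n
\end{equation}
for an absolute constant $\theta\in(0,\frac12]$ to be fixed below. This admits small constant steps as well as geometrically growing ones. The continuous time limit of \eqref{eq:eki} is
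\begin{equation}\label{eq:sde}
\dd u_t^{(j)}=C_t^{up}\bigl(y-\cG(u_t^{(j)})\bigr)\,\dd t+C_t^{up}\,\dd W_t^{(j)},\qquad t\ge t_0,
\end{equation}
with independent cylindrical Brownian motions $W^{(j)}$ on $\cY$.

We shall work in the ensemble space $\R^J$. Let $\Pi$ be the orthogonal projection onto $\one^\perp$, where $\one=(1,\dots,1)^\top$, and define $J\times J$ matrices
\[
B_n=(I+h_nP_n^*P_n)^{-1},\qquad Z_nv=\sqrt{h_n/J}\,\sum_{j=1}^Jv_jP_n^*\xi_{n+1}^{(j)} .
\]
The gain in \eqref{eq:eki} equals $h_nE_nB_nP_n^*$. As $P_n^*$ acts on $\cV^*$ and on white noise, this also gives \eqref{eq:eki} its meaning in infinite dimension. Given $\cF_n$, the columns of $Z_n$ are independent with law $\cN(0,h_nP_n^*P_n/J)$. Since $P_n\one=0$, the ranges of $P_n^*$ and $Z_n$ lie in $\one^\perp$. Subtracting the mean in \eqref{eq:eki} gives $E_{n+1}=E_nB_n(I+Z_n\Pi)$, that is,
\begin{equation}\label{eq:M}
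E_n=E_0M_n,\qquad M_0=\Pi,\qquad M_{n+1}=M_nB_n(I+Z_n\Pi).
\end{equation}
In particular, the particles stay in the affine hull of the initial ensemble \cite{ILS}.

\section{The Nonlinear Problem}\label{sec:problem}

\begin{assumption}\label{ass:G}
For some $L\ge0$, the map $\cG$ is continuously differentiable into $\cV$ on the ball $\cB=\{u:L\|u-u^\dagger\|<1\}$, and for $u,v\in\cB$ and $x\in\cX$,
\begin{equation}\label{eq:cone}
\|(\cG'(u)-\cG'(v))x\|_\cV\le L\bigl(\|u-v\|\,\|\cG'(v)x\|+\|\cG'(v)(u-v)\|\,\|x\|\bigr).
\end{equation}
\end{assumption}

For $\cV=\cY$ this is a condition used by Jin and Tautenhahn \cite{JT} for Newton-type methods. They verify it for the identification of an $L^2$ potential in an elliptic equation in dimension at most three. Bounded linear maps satisfy it with $L=0$. Integration along a segment gives the tangential cone inequality
\begin{equation}\label{eq:taylor}
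\|\cG(u)-\cG(v)-\cG'(v)(u-v)\|_\cV\le L\|u-v\|\,\|\cG'(v)(u-v)\|,\qquad u,v\in\cB.
\end{equation}

Our bounds are expressed through $A=\cG'(u^\dagger)$, which the algorithm never uses. Let $T_k=2^kt_0$, and fix a final time $T=T_K$. For $t\ge t_0$ let $k(t)$ be the integer with $T_{k(t)}/2<t\le T_{k(t)}$. Put
\[
H=\cC^{1/2}A^*A\,\cC^{1/2},\qquad \cC_k=\cC^{1/2}(I+T_kH)^{-1}\cC^{1/2}.
\]
Thus $\cC_k$ is the posterior covariance of the linearized problem at time $T_k$. For $0\le k\le K$ choose numbers $d_k\ge1$ and $\omega_k>0$ with
\begin{equation}\label{eq:dk}
d_k\ge\tr\bigl(T_kH(I+T_kH)^{-1}\bigr),\qquad \omega_k^2\ge\|\cC_k\|+\frac{\tr\cC_k}{d_k}.
\end{equation}
The number $d_k$ bounds the effective dimension, and $\omega_k$ the remaining uncertainty. Define
\[
\Lambda_k=\sum_{i=0}^k(d_i+\log J),\qquad \|x\|_k^2=T_k\|Ax\|^2+\omega_k^{-2}\|x\|^2,
\]
and
\[
\cK_k(x)^2=\min_{v\in\cX}\bigl(\|v\|^2+\|x-\cC^{1/2}v\|_k^2\bigr).
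\]

For a deterministic $\delta\ge0$, we say that the noise has \emph{level} $\delta$ if
\begin{equation}\label{eq:noise}
\|\eta\|_{\cV^*}\le\delta\quad\text{and}\quad
|\langle\eta,AE_0v\rangle|\le\delta\bigl(\|AE_0v\|+T^{-1/2}|v|\bigr)\quad\text{for all }v\in\R^J.
\end{equation}
This holds whenever $\|\eta\|\le\delta$, and it will also cover white noise. Finally, choose numbers $1\le R_0\le\dots\le R_K$ with
\begin{equation}\label{eq:Rk}
R_k\ge\cK_k(u^\dagger-u_*)+\delta\sqrt{T_k}.
\end{equation}
The two terms account for the approximation error and the data error. Unless stated otherwise, $C$ is an absolute constant that may change from line to line. We write $\sv_l(F)$ for the $l$-th largest singular value of an operator $F$.

\section{Ensemble Collapse in Operator Norm}\label{sec:collapse}

This section does not use Assumption \ref{ass:G}. It was observed in \cite{BSWW} that, for linear problems, moments of the spread can be controlled up to an order proportional to $J$. The next lemma shows that this holds in each fixed direction for every forward operator. The resulting tail bound is strong enough for a union bound over all directions. Put $\kappa=400$.

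\begin{lemma}\label{lem:dir}
Let $x\in\R^J$ be $\cF_0$-measurable, let $v_n=M_n^*x$, and let $\tau$ be a stopping time. With probability at least $1-20^{-J}$, either $\tau=\infty$ or
\begin{equation}\label{eq:dir}
|v_n|^2+\frac12\sum_{m=\tau}^{n-1}h_m\|P_mB_mv_m\|^2\le\kappa^2|v_\tau|^2\qquad\text{for all }n\ge\tau.
\end{equation}
\end{lemma}

\begin{proof}
Write $\varsigma_n^2=h_n\|P_nB_nv_n\|^2$. From $v_n=B_nv_n+h_nP_n^*P_nB_nv_n$ we get
\[
|v_n|^2\ge|B_nv_n|^2+2\varsigma_n^2 .
\]
By \eqref{eq:M}, $v_n\in\one^\perp$, and the conditional law of $v_{n+1}$ is that of $\Pi(B_nv_n+\varsigma_nJ^{-1/2}g)$ with $g\sim\cN(0,I)$. Lemma \ref{lem:gauss}(b) with $p=J/4$ gives
\[
\E\bigl[|v_{n+1}|^{2p}\mid\cF_n\bigr]^{1/p}\le|B_nv_n|^2+\tfrac32\varsigma_n^2\le|v_n|^2-\tfrac12\varsigma_n^2 .
\]
By Minkowski's inequality, the $p$-th power of the left side of \eqref{eq:dir} is a nonnegative supermartingale from time $\tau$ on. The maximal inequality, applied conditionally on $\cF_\tau$, bounds the probability of failure by $\kappa^{-2p}=20^{-J}$.
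\end{proof}

The operator $Q_n=P_n-AE_n$ measures the nonlinearity seen by the ensemble.

\begin{theorem}\label{thm:collapse}
There are absolute constants $\theta_0,\kappa_1>0$ such that, if \eqref{eq:step} holds with $\theta\le\theta_0$, the following statements hold with probability at least $1-(2K+3)4^{-J}$.
\begin{enumerate}
\item[(i)] $\|M_n\|\le2\kappa$ for all $n$.
\item[(ii)] For every $n$ with $t_n\le T$, if $t_0\|AE_0\|^2\le3$ and $t_m\|Q_m\|^2\le1$ for all $m<n$, then $t_n\|AE_n\|^2\le\kappa_1^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The unit sphere of a space of dimension at most $J$ has a $\frac12$-net with at most $5^J$ points. The norm of an operator on that space is at most twice its maximum on the net. Hence (i) follows from Lemma \ref{lem:dir} with $\tau=0$, outside an event of probability $4^{-J}$.

For (ii), put
\[
\kappa_0=2^8\kappa^3,\qquad \theta_0=(18\kappa^2\kappa_0^2)^{-1},\qquad b_k=\kappa_0T_k^{-1/2},\qquad a_k=b_k/(4\kappa).
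\]
Let $n_k$ be the first index with $t_{n_k}\ge T_k$. By \eqref{eq:step}, $t_{n_{k+1}}-t_{n_k}\ge T_k/2$. Take an $\cF_0$-measurable net of the unit sphere of the range of $AE_0$, which contains the range of every $AE_m$. For $\psi$ in the net let $v_m=E_m^*A^*\psi$. For each $\psi$ and each $k\le K$, apply Lemma \ref{lem:dir} at time $n_k$ and at the first time $m\ge n_k$ with $|v_m|\le a_k$. All these inequalities hold outside an event of probability $(2K+2)4^{-J}$.

We show by induction that $\|AE_{n_k}\|\le b_k$ whenever $n_k\le n$. This is true for $k=0$. If it holds for $k$, then \eqref{eq:dir} gives
\begin{equation}\label{eq:epoch}
\|AE_m\|\le2\kappa b_k\qquad\text{for all }m\ge n_k.
\end{equation}
Suppose that $n_{k+1}\le n$, and let $n_k\le m<n_{k+1}$. Then $\|Q_m\|\le T_k^{-1/2}\le a_k/2$. Thus $\|P_m\|\le3\kappa b_k$, and $h_m\|P_m\|^2\le18\theta\kappa^2\kappa_0^2\le1$. If $|v_m|>a_k$, it follows that
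\begin{align*}
\|P_mB_mv_m\|&=\|(I+h_mP_mP_m^*)^{-1}P_mv_m\|\ge\tfrac12\langle\psi,P_mv_m\rangle\\
&\ge\tfrac12\bigl(|v_m|^2-\|Q_m\|\,|v_m|\bigr)\ge\tfrac14a_k^2 .
\end{align*}
If this happened for all such $m$, then \eqref{eq:dir} would give $T_ka_k^4/64\le\kappa^2b_k^2$. This says $\kappa_0^2\le2^{14}\kappa^6$, which is false. So $|v_m|\le a_k$ for some such $m$, and the second application of Lemma \ref{lem:dir} yields $|v_{n_{k+1}}|\le\kappa a_k=b_k/4$. As this holds for every $\psi$ in the net, $\|AE_{n_{k+1}}\|\le b_k/2\le b_{k+1}$.

Finally, use \eqref{eq:epoch} for the largest $k$ with $n_k\le n$. Since $t_n<2T_k$, we obtain (ii) with $\kappa_1^2=8\kappa^2\kappa_0^2$.
\end{proof}

\section{Convergence to the Truth from Noisy Data}\label{sec:conv}

Collapse does not by itself imply accuracy, since the ensemble may contract before its mean has reached the truth. Variance inflation is used in \cite{BSWW} to prevent this. We instead follow the coordinates, relative to the moving ensemble, of a fixed point near the truth. That is, we write
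\[
r_n=E_nw_n+z
\]
with $z$ small and independent of $n$. As long as $w_n$ stays bounded, the collapse of $E_n$ forces the error to decrease. Up to time $T_k$, the perturbations change $w_n$ by a relative amount of order $(\Lambda_k/J)^{1/2}$, and this determines the ensemble size. The same representation for each $e_n^{(j)}$ keeps all particles in $\cB$.

\subsection{Error bounds}

The following properties of the initial ensemble are proved in Appendix \ref{app:init}.

\begin{lemma}\label{lem:init}
Let $t_0\|H\|\le1$ and $J\ge C_0\Lambda_K$, with $C_0$ a sufficiently large absolute constant. There is an event $\Omega_0$, determined by the initial ensemble and of probability at least $1-CJ^{-2}$, on which $t_0\|AE_0\|^2\le3$ and the following hold for all $k\le K$.
\begin{enumerate}
\item[(a)] There is a decomposition $r_0=E_0w+z$ with $w\in\one^\perp$ and $|w|+\|z\|_k\le CR_k$. Each $e_0^{(j)}$ has such a decomposition with $|w|+\|z\|_k\le C\sqrt{\Lambda_k}$.
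\item[(b)] If $x=E_0w+z$, then $\|x\|_k\le C\bigl(|w|+\|z\|_k+\sqrt{T_k}\|Ax\|\bigr)$.
\item[(c)] The singular values $\sv_l$ of $E_0:\R^J\to(\cX,\|\cdot\|_k)$ satisfy $\sum_l\min(1,\sv_l^2)\le Cd_k$.
\end{enumerate}
\end{lemma}

We can now state the main estimate.

\begin{theorem}\label{thm:main}
There are absolute constants $\theta,c_0,C_0,C>0$ with the following property. Let Assumption \ref{ass:G} and \eqref{eq:step} hold, let $t_0\|H\|\le1$, and suppose that
\begin{equation}\label{eq:cond}
J\ge C_0\Lambda_K,\qquad L\sum_{k=0}^K\omega_k\bigl(R_k+\sqrt{d_k\Lambda_k}\bigr)\le c_0 .
\end{equation}
Then there is an event contained in $\Omega_0$, of probability at least $1-1/J$, on which \eqref{eq:noise} implies the following. For all $n$ with $t_n\le T$, and with $k=k(t_n)$,
\begin{gather}
\|r_n\|_k\le CR_k,\qquad \max_j\|e_n^{(j)}\|_k\le C\sqrt{\Lambda_k},\label{eq:main1}\\
\|r_n\|\le C\omega_K\bigl(R_K+\sqrt T\,\|Ar_n\|\bigr).\label{eq:main2}
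\end{gather}
Moreover, \eqref{eq:main1} implies $L\|u_n^{(j)}-u^\dagger\|\le\frac12$ for all $j$.
\end{theorem}

\begin{proof}
We condition on $\cF_0$, and assume that $\Omega_0$ occurs and \eqref{eq:noise} holds. The proof uses one further constant $\kappa_2\ge1$. Constants written $C$ do not depend on it, while those written $C'$ may. We choose $\kappa_2$ first, and then take $\theta$, $c_0$ and $1/C_0$ small. In particular we may assume $C'c_0\le\frac14$ throughout.

\emph{Step 1: coordinates.} We treat the mean (index $0$) and the deviations (indices $j\ge1$) together. With $\mathbf e_j$ the $j$-th unit vector of $\R^J$, put
\begin{align*}
x_n^0&=r_n,& f_n^0&=\bar\cG_n-y,& \gamma^0&=J^{-1/2}\one,& \varrho_i^0&=R_i,\\
x_n^j&=e_n^{(j)},& f_n^j&=\cG(u_n^{(j)})-\bar\cG_n,& \gamma^j&=\sqrt J\,\Pi\mathbf e_j,& \varrho_i^j&=\sqrt{\Lambda_i}.
\end{align*}
We omit the upper index when possible. In all cases $\varrho_i$ is nondecreasing in $i$, we have $|\gamma|\sqrt{\Lambda_i/J}\le\varrho_i$, and \eqref{eq:eki} gives
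\[
x_{n+1}=x_n+E_nB_n(-h_nP_n^*f_n+Z_n\gamma).
\]
For each $j$ and each scale $i\le K$, Lemma \ref{lem:init}(a) provides $x_0=E_0w_0+z$ with $w_0\in\one^\perp$ and $|w_0|+\|z\|_i\le C\varrho_i$. Define $w_n=w_n^{j,i}$ by
\begin{equation}\label{eq:w}
(I+Z_n)w_{n+1}=w_n-h_nP_n^*(f_n-P_nw_n)+Z_n\gamma
\end{equation}
if $\|Z_n\|\le\frac12$, and by $w_{n+1}=w_n$ otherwise. This process is adapted and stays in $\one^\perp$. Applying $E_nB_n$ to \eqref{eq:w} and using \eqref{eq:M} gives $E_{n+1}w_{n+1}=E_nw_n+x_{n+1}-x_n$. Hence
\begin{equation}\label{eq:rep}
x_n=E_nw_n+z\qquad\text{as long as }\|Z_m\|\le\tfrac12\text{ for all }m<n.
\end{equation}

Call an index $n$ \emph{good} if $t_n\le T$ and
\begin{gather*}
\|Z_m\|\le\tfrac12\ \text{ for }m<n,\qquad \|M_n\|\le2\kappa,\qquad t_n\|AE_n\|^2\le\kappa_1^2,\\
|w_n^{j,i}|\le\kappa_2\varrho_i^j\ \text{ for }0\le j\le J\text{ and }k(t_n)\le i\le K.
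\end{gather*}
The first index $\tau$ that is not good is a bounded stopping time. In Steps 2--4 we fix $n<\tau$ and write $k=k(t_n)$.

\emph{Step 2: size of the ensemble.} By \eqref{eq:rep}, $x_n=E_0M_nw_n+z$. So Lemma \ref{lem:init}(b) gives
\begin{equation}\label{eq:twoscale}
\|x_n\|_i\le C'\varrho_i+C\sqrt{T_i}\,\|Ax_n\|,\qquad k\le i\le K.
\end{equation}
For $i=k$ we also have $\sqrt{T_k}\|Ax_n\|\le\sqrt2\kappa_1|w_n|+\|z\|_k\le C'\varrho_k$. Therefore
\begin{equation}\label{eq:xk}
\|x_n\|_k\le C'\varrho_k.
\end{equation}
These estimates contain \eqref{eq:main1} and \eqref{eq:main2}. It remains to show that $t_\tau>T$ with high probability.

Lemma \ref{lem:init}(b) with $z=0$ gives $\|E_nv\|_k\le C|v|$. The singular values of $E_n=E_0M_n$ for the norm $\|\cdot\|_k$ are thus at most $\min(C,2\kappa\sv_l)$. By Lemma \ref{lem:init}(c),
\begin{equation}\label{eq:Ek}
\|E_nv\|_k\le C|v|,\qquad \frac1J\sum_{j=1}^J\|e_n^{(j)}\|_k^2\le Cd_k .
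\end{equation}

\emph{Step 3: the nonlinearity.} Put $\varepsilon_k=L\omega_k(R_k+\sqrt{d_k\Lambda_k})$, so that $\sum_k\varepsilon_k\le c_0$. By \eqref{eq:xk}, $L\|x_n^j\|\le C'\varepsilon_k\le\frac14$ for $0\le j\le J$. This proves the last assertion of the theorem, and shows that the particles and their mean lie in $\cB$. For $\Delta=\cG'(\bar u_n)-A$, condition \eqref{eq:cone} gives
\begin{equation}\label{eq:Delta}
\|\Delta x\|_\cV\le2L\omega_kT_k^{-1/2}\|r_n\|_k\|x\|_k\le C'\varepsilon_kT_k^{-1/2}\|x\|_k .
\end{equation}
In particular $\|\cG'(\bar u_n)x\|\le2T_k^{-1/2}\|x\|_k$. Consider the Taylor remainders
\[
q^0=\cG(\bar u_n)-\cG(u^\dagger)-Ar_n,\qquad q^j=\cG(u_n^{(j)})-\cG(\bar u_n)-\cG'(\bar u_n)e_n^{(j)},
\]
and let $\bar q$ be the mean of $q^1,\dots,q^J$. By \eqref{eq:taylor} and \eqref{eq:xk},
\begin{equation}\label{eq:q}
\|q^0\|_\cV\le C'\varepsilon_kT_k^{-1/2}R_k,\qquad
\|q^j\|_\cV\le C'\varepsilon_k(d_kT_k)^{-1/2}\|e_n^{(j)}\|_k .
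\end{equation}
Together with \eqref{eq:Ek} this gives
\begin{equation}\label{eq:qbar}
\|\bar q\|_\cV\le\Bigl(\frac1J\sum_{j=1}^J\|q^j\|_\cV^2\Bigr)^{1/2}\le C'\varepsilon_kT_k^{-1/2}.
\end{equation}
Now $P_nv=\cG'(\bar u_n)E_nv+J^{-1/2}\sum_{j\ge1}v_j(q^j-\bar q)$. So \eqref{eq:Ek}, \eqref{eq:Delta} and \eqref{eq:qbar} yield
\begin{equation}\label{eq:P}
\|Q_nv\|_\cV\le C'\varepsilon_kT_k^{-1/2}|v|,\qquad T_k\|P_n\|^2\le C,\qquad T_k\|P_n\|_\HS^2\le Cd_k .
\end{equation}

\emph{Step 4: the drift of the coordinates.} Let $k\le i\le K$. By \eqref{eq:rep},
\[
f_n-P_nw_n=(f_n-Ax_n)+Az-Q_nw_n,
\]
where
\[
f_n^0-Ax_n^0=q^0+\bar q-\eta,\qquad f_n^j-Ax_n^j=\Delta e_n^{(j)}+q^j-\bar q\quad(j\ge1).
\]
We have $\|Az\|\le C\varrho_iT_i^{-1/2}$. By \eqref{eq:xk}--\eqref{eq:P} and $\varrho_i\ge\varrho_k\ge1$, every other term except $\eta$ has norm at most $C'\varepsilon_kT_k^{-1/2}\varrho_i$. For the noise, which occurs only when $j=0$, use $P_n=AE_0M_n+Q_n$ and \eqref{eq:noise}:
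\[
|\langle\eta,P_nv\rangle|\le\delta\bigl(\|AE_nv\|+T^{-1/2}|M_nv|+\|Q_nv\|_\cV\bigr)\le C\delta T_k^{-1/2}|v|.
\]
Since $\delta\le R_iT_i^{-1/2}$ by \eqref{eq:Rk}, we conclude that
\begin{equation}\label{eq:drift}
|P_n^*(f_n-P_nw_n)|\le\frac{\varrho_i}{T_k}\bigl(C\,2^{(k-i)/2}+C'\varepsilon_k\bigr).
\end{equation}

\emph{Step 5: closing the argument.} Fix $j$ and $i$. Let $\tau_i$ be the smaller of $\tau$ and the first $n$ with $t_n>T_i$. The steps $h_m$ with $k(t_m)=k$ sum to at most $2T_k$. With $\ell=4\log J$, estimates \eqref{eq:drift} and \eqref{eq:P} therefore give
\[
\sum_{m<\tau_i}h_m|P_m^*(f_m-P_mw_m)|\le C\varrho_i,\qquad
\sum_{m<\tau_i}h_m\bigl(\|P_m\|_\HS^2+\ell\|P_m\|^2\bigr)\le C\Lambda_i .
\]
Also $h_m\|P_m\|^2\le C\theta\le1/64$ for $m<\tau$. Thus Lemma \ref{lem:noise} applies to $\tau_i$ and $\zeta_m=\gamma-w_m$, with $b=|\gamma|+\kappa_2\varrho_i$ and $\Lambda=C\Lambda_i$. On its event, $\|Z_m\|\le\frac12$ for $m<\tau_i$, and \eqref{eq:w} can be written as
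\[
w_{m+1}-w_m=Z_m\zeta_m-(I+Z_m)^{-1}\bigl(Z_m^2\zeta_m+h_mP_m^*(f_m-P_mw_m)\bigr).
\]
Summing, and using $\Lambda_i\le J/C_0$, we obtain for all $n\le\tau_i$
\[
|w_n|\le C\varrho_i+C(|\gamma|+\kappa_2\varrho_i)\sqrt{\Lambda_i/J}\le C_*\bigl(1+\kappa_2C_0^{-1/2}\bigr)\varrho_i,
\]
where $C_*\ge1$ does not depend on $\kappa_2$. Choose $\kappa_2=2C_*$ and $C_0\ge\kappa_2^2$. Then $|w_n|\le\kappa_2\varrho_i$ for all $n\le\tau_i$.

Suppose that these events occur for all $j$ and $i$, that the event of Theorem \ref{thm:collapse} occurs, and that $t_\tau\le T$. Then $\tau_i=\tau$ for $i\ge k(t_\tau)$, so the conditions on $Z_m$ and $w^{j,i}$ hold at $\tau$. By \eqref{eq:P}, $t_m\|Q_m\|^2\le1$ for $m<\tau$, so Theorem \ref{thm:collapse} gives the conditions on $M_\tau$ and $AE_\tau$. Hence $\tau$ is good, which is a contradiction.

Since $K+1\le\Lambda_K\le J$, the excluded events, including $\Omega_0^c$, have total probability at most
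\[
CJ^{-2}+(2J+1)4^{-J}+J(J+1)\bigl(3J^{-4}+CJe^{-J}\bigr).
\]
This is at most $1/J$ when $C_0$ is large.
\end{proof}

\subsection{Well-posedness of the continuous time limit}

\begin{corollary}\label{cor:sde}
Let Assumption \ref{ass:G} and \eqref{eq:cond} hold, and let $t_0\|H\|\le1$. Outside an event of probability $1/J$, condition \eqref{eq:noise} implies that the unique local solution of \eqref{eq:sde} exists on $[t_0,T]$ and satisfies \eqref{eq:main1} and \eqref{eq:main2} there, with $k=k(t)$.
\end{corollary}

\begin{proof}
Condition on $\cF_0$ as before. The ensemble evolves in $\cS^J$, where $\cS$ is the affine hull of the initial particles. The ensembles that satisfy \eqref{eq:main1} for some $k\le K$ form a compact subset $\mathcal E$ of $(\cB\cap\cS)^J$. On the latter set the drift and the diffusion coefficient are locally Lipschitz, the diffusion coefficient in the Hilbert--Schmidt norm.

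Multiply the increments in \eqref{eq:eki} and \eqref{eq:sde} by a smooth cut-off that equals one near $\mathcal E$ and has compact support in $(\cB\cap\cS)^J$. Take $h_n=t_0/N$, and use normalized Brownian increments as perturbations. Since $B_n=I+O(1/N)$ on the support, the modified iteration is the Euler scheme for the modified equation, up to an $O(1/N)$ change of its bounded Lipschitz coefficients. By Doob's inequality and Gronwall's lemma it converges in mean square, uniformly on $[t_0,T]$. Hence a subsequence converges almost surely.

The modified and original iterations agree as long as the latter stays in $\mathcal E$. The conditional probability estimate in the proof of Theorem \ref{thm:main} is uniform in large $N$. The bounds \eqref{eq:main1} and \eqref{eq:main2} are closed conditions, so by Fatou's lemma the limit satisfies them with at least the same probability. It then stays in $\mathcal E$, where the cut-off is inactive.
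\end{proof}

\subsection{Stopping rules and optimal rates}

We now specialize to mildly ill-posed problems. Write $\cC=\sigma^2\Sigma$ with $\sigma>0$.

\begin{assumption}\label{ass:poly}
There are $a>0$, $s>1$, $0<\beta\le s$, $\rho>0$ and $C_1\ge1$ such that
\begin{equation}\label{eq:poly}
\sv_l(A\Sigma^{1/2})\le C_1l^{-a-s},\qquad
\|\Sigma^{1/2}v\|\le C_1\|A\Sigma^{1/2}v\|^{\frac s{a+s}}\|v\|^{\frac a{a+s}}
\end{equation}
for all $l$ and $v$. For every real $m\ge1$ there is a decomposition
\begin{equation}\label{eq:source}
u^\dagger-u_*=\Sigma^{1/2}v+z,\quad \|v\|\le\rho m^{s-\beta},\quad\|z\|\le\rho m^{-\beta},\quad\|Az\|\le C_1\rho m^{-a-\beta}.
\end{equation}
\end{assumption}

The standard example is a Hilbert scale. Let $(\varphi_l)$ be an orthonormal basis of $\cX$, put $\|x\|_{(\beta)}^2=\sum_ll^{2\beta}\langle x,\varphi_l\rangle^2$, and suppose that
\begin{equation}\label{eq:scale}
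C_1^{-1}\|x\|_{(-a)}\le\|Ax\|\le C_1\|x\|_{(-a)},\qquad\Sigma\varphi_l=l^{-2s}\varphi_l,\qquad\|u^\dagger-u_*\|_{(\beta)}\le\rho .
\end{equation}
Then \eqref{eq:poly} follows from the min--max principle and interpolation, and \eqref{eq:source} by truncating the expansion of $u^\dagger-u_*$ at $l\le m$. The operators $A^*A$ and $\Sigma$ need not commute.

In the next theorem and its proof, constants may depend on $a$, $s$, $\beta$ and $C_1$. In part (ii) they may also depend on the Hilbert--Schmidt norm of the embedding $\cV\subset\cY$.

\begin{theorem}\label{thm:rates}
Let Assumptions \ref{ass:G} and \ref{ass:poly} hold, and let the step sizes satisfy \eqref{eq:step} with $t_0=(C_1\sigma)^{-2}$. There are constants $c,C,C_2,\lambda_0>0$ such that the following holds whenever
\begin{equation}\label{eq:small}
J\ge C_2m,\qquad\sigma\le\rho,\qquad L\bigl(\rho+\sigma\sqrt{\log J}\bigr)\le c,
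\end{equation}
with $m$ as specified in each case.
\begin{enumerate}
\item[(i)] Let $\|\eta\|\le\delta$ with $0<\delta\le\rho$, and put $m=(\rho/\delta)^{1/(a+\beta)}$. For $\lambda\ge\lambda_0$, let $n_*$ be the first $n$ with $\|y-\cG(\bar u_n)\|\le\lambda\delta$. With probability at least $1-1/J$, the index $n_*$ is finite and
\[
\|\bar u_{n_*}-u^\dagger\|\le C\lambda\rho m^{-\beta}=C\lambda\,\rho^{\frac a{a+\beta}}\delta^{\frac\beta{a+\beta}} .
\]
\item[(ii)] Let $\eta=\epsilon\xi$ be white noise with $0<\epsilon\le\rho$, and put $m=(\rho/\epsilon)^{2/(2a+2\beta+1)}$. Let $K\ge0$ be minimal with $2^K\ge m^{2a+2s}$, and let $n_*$ be the last $n$ with $t_n\le T_K$. With probability at least $1-1/J-2e^{-m}$,
\[
\|\bar u_{n_*}-u^\dagger\|\le C\rho m^{-\beta}=C\rho\,(\epsilon/\rho)^{\frac{2\beta}{2a+2\beta+1}},\qquad
\|\cG(\bar u_{n_*})-\cG(u^\dagger)\|\le C\rho m^{-a-\beta}.
\]
\end{enumerate}
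If $h_n=\theta t_n$, then $n_*\le C\log(2m)$ on these events. With $J=\lceil C_2m\rceil$, the method then uses $O(m\log(2m))$ evaluations of $\cG$. The error bounds also hold for \eqref{eq:sde}, stopped at the corresponding times.
\end{theorem}

\begin{proof}
Put $m_k=2^{k/(2a+2s)}$, so that $\sqrt{T_k}=m_k^{a+s}/(C_1\sigma)$. In both cases let $K$ be minimal with $m_K\ge m$. Then $m_K\le2m$.

The eigenvalues of $T_kH$ are at most $(m_k/l)^{2a+2s}$. Hence $t_0\|H\|\le1$, and we may take $d_k=Cm_k$. Next,
\begin{equation}\label{eq:Cnorm}
\|\cC_k\|=\sup\bigl\{\|\cC^{1/2}v\|^2:\ \|v\|^2+T_k\|A\cC^{1/2}v\|^2\le1\bigr\},
\end{equation}
which is at most $C\sigma^2m_k^{-2s}$ by \eqref{eq:poly}. The two inequalities in \eqref{eq:poly} and the min--max principle give $\sv_l(\Sigma^{1/2})\le Cl^{-s}$. As $\cC_k\le\cC$, we get
\[
\tr\cC_k\le C\sigma^2\sum_l\min(m_k^{-2s},l^{-2s})\le C\sigma^2m_k^{1-2s}.
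\]
So \eqref{eq:dk} holds with $\omega_k=C\sigma m_k^{-s}$.

In case (i), the noise has level $\delta=\rho m^{-a-\beta}$. In case (ii), put $F=AE_0$ and $g=(F^*F+T^{-1}I)^{-1/2}F^*\xi$. Then
\[
|\langle\xi,Fv\rangle|\le|g|\bigl(\|Fv\|+T^{-1/2}|v|\bigr).
\]
Given the initial ensemble, $g$ is Gaussian with covariance at most $I$. On $\Omega_0$ its covariance has trace at most $Cd_K$, by Lemma \ref{lem:init}(c). Apply Lemma \ref{lem:gauss}(a) with $\ell=m$ to $g$ and to $\xi\in\cV^*$. It shows that on $\Omega_0$, outside an event of probability $2e^{-m}$, the noise has level $\delta:=C\epsilon\sqrt m=C\rho m^{-a-\beta}$.

In both cases, \eqref{eq:source} with $m_k$ in place of $m$ now shows that \eqref{eq:Rk} holds with
\[
R_k=C(\rho/\sigma)m_k^{s-\beta},\qquad 0\le k\le K.
\]
This sequence is nondecreasing and at least one. We have $\Lambda_k\le Cm_k+(k+1)\log J$ and $K+1\le C\log(2m)$. So the first condition in \eqref{eq:cond} holds when $C_2$ is large. Since $\Lambda_k\le Cm_k\log J$, the left side of the second condition is at most
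\[
CL\sum_{k\ge0}\bigl(\rho m_k^{-\beta}+\sigma m_k^{1-s}\sqrt{\log J}\bigr)\le CL\bigl(\rho+\sigma\sqrt{\log J}\bigr).
\]
Here we used $\beta>0$ and $s>1$. Thus Theorem \ref{thm:main} applies when $c$ is small.

On its event, $L\|r_n\|\le\frac12$ for $t_n\le T$, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:equiv}
\tfrac12\|Ar_n\|\le\|\cG(\bar u_n)-\cG(u^\dagger)\|\le\tfrac32\|Ar_n\|.
\end{equation}
The last $n$ with $t_n\le T$ has $k(t_n)=K$. For this index, \eqref{eq:main1} gives
\[
\|r_n\|\le C\omega_KR_K\le C\rho m^{-\beta},\qquad\|Ar_n\|\le CR_KT^{-1/2}\le C\rho m^{-a-\beta}.
\]
This proves (ii). In case (i), it shows that the discrepancy at this index is at most $\lambda_0\delta$ for some constant $\lambda_0\ge1$. Hence $t_{n_*}\le T$. By \eqref{eq:equiv}, $\|Ar_{n_*}\|\le2(\lambda+1)\delta$, and \eqref{eq:main2} gives
\[
\|r_{n_*}\|\le C\rho m^{-\beta}+C\lambda m^a\delta\le C\lambda\rho m^{-\beta}.
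\]
If $h_n=\theta t_n$, then $(1+\theta)^{n_*}\le2^K$, which bounds $n_*$. For \eqref{eq:sde}, use Corollary \ref{cor:sde} in place of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The smallness of $L\rho$ is the usual requirement on the initial guess, and does not depend on the noise level. The largest of $J$ prior fluctuations has size of order $\sigma\sqrt{\log J}$. Up to its constant, the remaining part of the last condition in \eqref{eq:small} therefore says that the initial particles lie in $\cB$, outside which nothing is assumed about $\cG$. For linear problems this condition is void and the theorem is global.
\end{remark}

\subsection{Optimality of the cost}

The rates in Theorem \ref{thm:rates} cannot be improved under \eqref{eq:scale}. Take $\cY=\cX$, $u_*=0$ and $\cG=A_0$, where $A_0\varphi_l=l^{-a}\varphi_l$. With $l=\lceil m\rceil$, both truths $\pm\rho l^{-\beta}\varphi_l$ are compatible with $y=0$ at noise level $\delta$. The rate in (ii) is the classical minimax rate for this operator in white noise \cite{Cavalier}.

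We now show that the cost is essentially optimal too. The proof of part (ii) uses the random rotation argument that is standard for matrix--vector query bounds \cite{BHSW}. Related limitations of algorithms without adjoints are proved in \cite{DEM,HHT}.

\begin{theorem}\label{thm:lower}
Let $\cY=\cX$, and consider the problems $y=UA_0u^\dagger$ with $U$ orthogonal and $\|u^\dagger\|_{(\beta)}\le\rho$. There is $c=c(a,\beta)>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every law of an initial ensemble of size $J$, there is a problem of this form for which, with probability at least $\frac12$, all iterates of \eqref{eq:eki} satisfy $\|\bar u_n-u^\dagger\|\ge c\rho J^{-\beta}$.
\item[(ii)] Consider any randomized algorithm that receives $y$ and evaluates the forward operator at $N\ge1$ adaptively chosen points. There is a problem of this form for which its error is at least $c\rho N^{-\beta}$ with probability at least $\frac38$.
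\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Pi_0$ be the orthogonal projection onto the span of the initial ensemble. Since $\sum_l\|\Pi_0\varphi_l\|^2\le J$, some $l\le4J$ has $\E\|\Pi_0\varphi_l\|^2\le\frac14$. With probability at least $\frac12$, the vector $\varphi_l$ has distance at least $2^{-1/2}$ from the span. Take $u^\dagger=\rho(4J)^{-\beta}\varphi_l$.

(ii) Let $n=8N$ and $F=\operatorname{span}\{\varphi_l:n<l\le2n\}$. Let $U$ be Haar distributed on the orthogonal group of $F$, and the identity on $F^\perp$. Put
\[
y=\rho(2n)^{-a-\beta}\varphi_{2n},\qquad u^\dagger=A_0^{-1}U^{-1}y.
\]
Then $\|u^\dagger\|_{(\beta)}\le\rho$, and $y$ carries no information about $U$. Each evaluation reveals the image under $U$ of one vector in $F$. So we may assume that the algorithm sees $Uf_1,\dots,Uf_N$ for adaptively chosen orthonormal vectors $f_l\in F$.

By induction and the invariance of Haar measure, the following holds after each query. Conditionally on the answers and on the randomness of the algorithm, $U$ is uniformly distributed among the orthogonal maps of $F$ that agree with those answers. In particular $(Uf_l)_{l\le N}$ is a uniformly distributed orthonormal frame.

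Let $y'$ be the component of $y$ orthogonal to this frame. Then $\E\|y-y'\|^2=\|y\|^2/8$, so $\|y'\|^2\ge\|y\|^2/2$ with probability at least $\frac34$. Given the answers, $u^\dagger$ is the sum of a known vector and $A_0^{-1}U^{-1}y'$. The latter has a symmetric conditional law and norm at least $n^a\|y'\|$. Any output therefore has error at least $n^a\|y'\|$ with conditional probability at least $\frac12$. This proves the claim on average over $U$, and hence for some $U$.
\end{proof}

These problems satisfy \eqref{eq:scale} with $C_1=1$, and Assumption \ref{ass:G} with $\cV=\cY$ and $L=0$. So an error of order $\rho m^{-\beta}$ requires $J\gtrsim m$ for EKI, and $N\gtrsim m$ for every derivative-free method, even with exact data.

\section{Application to Darcy Flow}\label{sec:darcy}

Let $D\subset\R^d$ be a bounded smooth domain, and let $f\in C^\infty(\bar D)$ be strictly positive. We recover the log-permeability $u$ from the pressure $p=\cG(u)$, which solves
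\[
-\nabla\cdot(e^u\nabla p)=f\ \text{ in }D,\qquad p=0\ \text{ on }\partial D.
\]
Fix integers $\mu>d/2+1$, $\alpha\ge4\mu$ and $\nu\ge2\alpha$, and take
\[
\cX=H^\alpha(D),\qquad\cV=H^\mu(D),\qquad\cY=L^2(D).
\]
The embedding $\cV\subset\cY$ is Hilbert--Schmidt. Let $u_*\in H^\nu$, and let $\Sigma=\iota\iota^*$, where $\iota:H^\nu\to H^\alpha$ is the embedding. Then $\Sigma^{1/2}$ maps $\cX$ isometrically onto $H^\nu$.

\begin{theorem}\label{thm:darcy}
There are $\rho_0,L,C_1>0$, depending only on $D,f,u_*,\mu,\alpha,\nu$, such that Assumptions \ref{ass:G} and \ref{ass:poly} hold whenever $\|u^\dagger-u_*\|_{H^\nu}\le\rho\le\rho_0$, with
\[
a+s=\frac{\nu+1}d,\qquad\beta=s=\vartheta\,\frac{\nu+1}d,\qquad\vartheta=\Bigl(1-\frac\alpha\nu\Bigr)\frac{\nu-1}{\nu+1}.
\]
Under the conditions of Theorem \ref{thm:rates}, and with the probabilities stated there, we therefore have
\begin{align*}
\|\bar u_{n_*}-u^\dagger\|_{H^\alpha}&\le C\lambda\rho^{1-\vartheta}\delta^\vartheta&&\text{for bounded noise},\\
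\|\cG(\bar u_{n_*})-\cG(u^\dagger)\|_{L^2}&\le C\rho\,(\epsilon/\rho)^{\frac{2\nu+2}{2\nu+2+d}}&&\text{for white noise}.
\end{align*}
\end{theorem}

\begin{proof}
For an integer $l\ge\mu$, the space $H^{l-1}$ is an algebra. Hence
\[
(u,p)\mapsto\Delta p+\nabla u\cdot\nabla p+e^{-u}f
\]
is smooth from $H^l\times(H^{l+1}\cap H_0^1)$ to $H^{l-1}$, where $\Delta$ is now the Laplacian. Its derivative in $p$ is a compact perturbation of $\Delta$. It is injective by the energy identity, and hence invertible. By the implicit function theorem, $\cG:H^l\to H^{l+1}$ is smooth. For $l\in\{\mu,\alpha,\nu\}$, its first two derivatives are therefore bounded on an $H^l$-neighbourhood of $u_*$.

The function $\phi=\cG'(u)x$ solves $-\nabla\cdot(e^u\nabla\phi)=\nabla\cdot(xe^u\nabla p)$. We read this as a transport equation for $x$, as in the classical stability estimates for this problem \cite{Richter,NGW}. By the maximum principle $p\ge0$, so the outer normal derivative $\partial_np$ is nonpositive. Integration by parts gives
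\[
-\int_Dx\,\nabla\cdot(xe^u\nabla p)=\frac12\int_Dfx^2-\frac12\int_{\partial D}e^u\,\partial_np\,x^2\ge\frac{\min f}2\,\|x\|_{L^2}^2 .
\]
Thus $\|x\|_{L^2}\le C\|\phi\|_{H^2}$. Interpolate $\phi$ between $L^2$ and $H^{l+1}$, and then $x$ between $L^2$ and $H^l$. For $0\le l'\le l$, and uniformly for $u$ near $u_*$ in $H^l$, we obtain
\begin{equation}\label{eq:stab}
\|x\|_{H^{l'}}\le C\|\cG'(u)x\|_{L^2}^{\chi}\|x\|_{H^l}^{1-\chi},\qquad\chi=\Bigl(1-\frac{l'}l\Bigr)\frac{l-1}{l+1}.
\end{equation}

For $(l',l)=(\mu,\alpha)$ we have $\chi\ge\frac34\cdot\frac79>\frac12$. Since $\cG'(v)$ is bounded, this gives $\|x\|_{H^\mu}^2\le C\|\cG'(v)x\|\,\|x\|$ for $v$ near $u_*$ in $\cX$. For $u$ and $v$ in a small ball of $\cX$ around $u_*$, it follows that
\begin{align*}
\|(\cG'(u)-\cG'(v))x\|_\cV&\le C\|u-v\|_{H^\mu}\|x\|_{H^\mu}\\
&\le C\bigl(\|u-v\|\,\|\cG'(v)x\|\bigr)^{1/2}\bigl(\|\cG'(v)(u-v)\|\,\|x\|\bigr)^{1/2}.
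\end{align*}
This proves Assumption \ref{ass:G} for $L$ large and $\rho_0$ small.

The operator $A\Sigma^{1/2}$ factors through the embedding $H^{\nu+1}\subset L^2$, whose singular values are $O(l^{-(\nu+1)/d})$. This is the first inequality in \eqref{eq:poly}. The second is \eqref{eq:stab} with $(l',l)=(\alpha,\nu)$. Finally $s\ge(\nu-1)/(2d)>1$, and \eqref{eq:source} holds with $z=0$.
\end{proof}

\begin{remark}
The white noise rate is the one obtained by Nickl, van de Geer and Wang \cite{NGW} for a global minimizer of the nonconvex Tikhonov functional. They show that it cannot be improved in general. Here it is reached, for a good initial guess, with $O(m\log m)$ solutions of the forward equation, where $m=(\rho/\epsilon)^{2d/(2\nu+2+d)}$. We do not claim that the exponent $\vartheta$ or the smoothness requirements are sharp.
\end{remark}

\section{Conclusions}\label{sec:concl}

Under a standard local condition on the nonlinearity, the ensemble Kalman inversion with perturbed observations regularizes mildly ill-posed problems at the optimal rate. It needs neither derivatives nor variance inflation. The required ensemble size is proportional to the number of modes that the data resolve, whatever the dimensions of the parameter and data spaces. With geometrically growing steps, the cost is within a logarithmic factor of the best possible for a derivative-free method.

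Several questions remain open. Our stopping rule for white noise uses the smoothness of the truth, and a data-driven rule would be preferable. The discrepancy threshold has to exceed a large constant, and the admissible growth factor $1+\theta$ of the steps is very close to one. Finally, the analysis does not cover priors so wide that the initial ensemble leaves the region where the nonlinearity condition holds.

\appendix

\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(a)] Let $g$ be a centred Gaussian vector in a Hilbert space, with covariance $S$. If $\|S\|\le\frac14$, then $\E e^{\|g\|^2}\le e^{2\tr S}$. For any $S$ and $\ell>0$, we have $\|g\|^2\le2\tr S+4\ell\|S\|$ with probability at least $1-e^{-\ell}$.
\item[(b)] If $g\sim\cN(0,I)$ in $\R^J$, $t\ge0$ and $p\ge1$, then $(\E|x+\sqrt t\,g|^{2p})^{1/p}\le|x|^2+t(J+2p-2)$.
\item[(c)] A $J\times J$ matrix $G$ with independent standard Gaussian entries satisfies $\PP(\|G\|>2\sqrt J+x)\le e^{-x^2/2}$ for $x\ge0$.
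\item[(d)] Let $g^1,\dots,g^J$ be independent copies of the vector in (a), let $\|S\|\le1$ and $\ell\ge1$, and suppose that $\tr S+\ell\le J$. With probability at least $1-e^{-\ell}$,
\[
\Bigl\|\frac1J\sum_jg^j\otimes g^j-S\Bigr\|\le C\sqrt{(\tr S+\ell)/J}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), diagonalize $S$ and use $(1-2x)^{-1/2}\le e^{2x}$ on $[0,\frac14]$. The tail bound follows by scaling and Markov's inequality. For (b), let $\phi(t)=\E|x+\sqrt t\,g|^{2p}$. The heat equation and H\"older's inequality give
\[
\phi'(t)=p(J+2p-2)\,\E|x+\sqrt t\,g|^{2p-2}\le p(J+2p-2)\,\phi(t)^{1-1/p},
\]
which we integrate. Part (c) is \cite[Theorem II.13]{DS}. Part (d) is a special case of the sample covariance bound of Koltchinskii and Lounici \cite{KL}.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $\tau$ be a bounded stopping time and $(\zeta_m)$ an adapted sequence in $\R^J$. Let $b>0$ and $1\le\ell\le\Lambda$ be constants. Suppose that $|\zeta_m|\le b$ and $h_m\|P_m\|^2\le1/64$ for $m<\tau$, and that
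\[
\sum_{m<\tau}h_m\bigl(\|P_m\|_\HS^2+\ell\|P_m\|^2\bigr)\le\Lambda .
\]
Then, with probability at least $1-3e^{-\ell}-64\Lambda e^{-J}$,
\[
\max_{m<\tau}\|Z_m\|\le\frac12,\qquad
\max_{n\le\tau}\Bigl|\sum_{m<n}Z_m\zeta_m\Bigr|\le4b\sqrt{\frac\Lambda J},\qquad
\sum_{m<\tau}|Z_m^2\zeta_m|\le5b\,\frac\Lambda J .
\]
\end{lemma}

\begin{proof}
We may take $b=1$, and set $P_m$ and $Z_m$ equal to zero for $m\ge\tau$.

Let $\pi_m=\sqrt{h_m}\|P_m\|\le\frac18$. Given $\cF_m$, the matrix $Z_m$ has the law of $(h_mP_m^*P_m/J)^{1/2}G$. If $\pi_m>0$, then $1/(2\pi_m)-2\ge1/(4\pi_m)$, so Lemma \ref{lem:gauss}(c) gives
\[
\PP\bigl(\|Z_m\|>\tfrac12\mid\cF_m\bigr)\le e^{-J/(32\pi_m^2)}\le e^{-J}e^{-J/(64\pi_m^2)}\le64\pi_m^2e^{-J}.
\]
Summing over $m$ proves the first bound.

Next, $g_m=\sqrt JZ_m\zeta_m$ is conditionally centred Gaussian with covariance at most $h_mP_m^*P_m$. By Lemma \ref{lem:gauss}(a),
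\[
\exp\Bigl(\sum_{m<n}\bigl(|g_m|^2-2h_m\|P_m\|_\HS^2\bigr)\Bigr)
\]
is a supermartingale. Hence $\sum_m|g_m|^2\le2\Lambda+\ell\le3\Lambda$ outside an event of probability $e^{-\ell}$. Put
\[
S_n=\sum_{m<n}g_m,\qquad N_n=\sum_{m<n}1_{\{|S_m|\le4\sqrt\Lambda\}}\langle S_m,g_m\rangle.
\]
The increments of $N_n$ are conditionally centred Gaussian, with total conditional variance at most $16\Lambda^2/\ell$. The exponential martingale inequality gives $\sup_nN_n\le4\sqrt2\Lambda$ outside an event of probability $e^{-\ell}$. At a first index with $|S_n|>4\sqrt\Lambda$ we would then have
\[
16\Lambda<|S_n|^2=2N_n+\sum_{m<n}|g_m|^2\le(8\sqrt2+3)\Lambda,
\]
which is impossible. This proves the second bound.

For the third, choose an $\cF_m$-measurable unit vector $v$ of which $\zeta_m$ is a multiple. Choose a unit vector $v'\perp v$, measurable with respect to $\cF_m$ and $Z_mv$, such that $Z_mv\in\operatorname{span}\{v,v'\}$. By the Cauchy--Schwarz inequality,
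\[
|Z_m^2\zeta_m|\le|Z_mv|\bigl(|Z_mv|^2+|Z_mv'|^2\bigr)^{1/2}\le|Z_mv|^2+|Z_mv'|^2 .
\]
Given $\cF_m$, the restriction of $Z_m$ to $v^\perp$ is independent of $Z_mv$. So $\sqrt JZ_mv$ and $\sqrt JZ_mv'$ are conditionally independent with law $\cN(0,h_mP_m^*P_m)$. The supermartingale argument above, applied to this pair, gives $J\sum_m|Z_m^2\zeta_m|\le4\Lambda+\ell$ outside an event of probability $e^{-\ell}$.
\end{proof}

\section{The initial ensemble: Proof of Lemma \ref{lem:init}}\label{app:init}

Fix $k$, and let $D=(T_kA^*A+\omega_k^{-2}I)^{1/2}$, so that $\|x\|_k=\|Dx\|$. Put
\[
S=D\,\cC D,\qquad\hat S=DE_0E_0^*D,\qquad g^j=(I+S)^{-1/2}D(u_0^{(j)}-u_*).
\]
The $g^j$ are independent centred Gaussian vectors with covariance $S(I+S)^{-1}\le I$. The operator $S$ has the same nonzero eigenvalues as $H'=T_kH+\omega_k^{-2}\cC$. By \eqref{eq:dk},
\[
\tr\bigl(S(I+S)^{-1}\bigr)=\tr\bigl(H'(I+H')^{-1}\bigr)\le\tr\bigl(H'(I+T_kH)^{-1}\bigr)\le2d_k .
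\]
Let $\ell=4\log J$, and let $\bar g$ be the mean of the $g^j$. Apply Lemma \ref{lem:gauss}(a) to each $g^j$, to $\bar g$ and to $J^{-1/2}(g^1,\dots,g^J)$, and apply Lemma \ref{lem:gauss}(d). Outside an event of probability $(J+3)J^{-4}$ we obtain
\begin{equation}\label{eq:g}
\max_j\|g^j\|^2\le C\Lambda_k,\qquad\|\bar g\|^2\le C\Lambda_k/J,\qquad\frac1J\sum_j\|g^j\|^2\le Cd_k,
\end{equation}
and the operator
\[
(I+S)^{-1/2}(\hat S-S)(I+S)^{-1/2}=\frac1J\sum_jg^j\otimes g^j-\bar g\otimes\bar g-S(I+S)^{-1}
\]
has norm at most $C\sqrt{\Lambda_k/J}\le\frac12$. The latter implies
\begin{equation}\label{eq:loewner}
\tfrac12(I+S)\le I+\hat S\le2(I+S).
\end{equation}
Let $\Omega_0$ be the event that \eqref{eq:g} and \eqref{eq:loewner} hold for all $k\le K$. Since $K+1\le J$, its probability is at least $1-CJ^{-2}$.

For a bounded operator $F$, we have
\[
\min_v\bigl(\|v\|^2+\|x-Fv\|^2\bigr)=\langle x,(I+FF^*)^{-1}x\rangle,
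\]
and the minimizer is $F^*(I+FF^*)^{-1}x$. We use this with $F=D\cC^{1/2}$ and $F=DE_0$. It gives $\cK_k(x)=\|(I+S)^{-1/2}Dx\|$ and, by \eqref{eq:loewner},
\begin{equation}\label{eq:K}
\tfrac12\cK_k(x)^2\le\min_{w\in\R^J}\bigl(|w|^2+\|x-E_0w\|_k^2\bigr)\le2\cK_k(x)^2,
\end{equation}
with the minimizer in $\one^\perp$. Now $\cK_k(e_0^{(j)})=\|g^j-\bar g\|$ and $\cK_k(r_0)\le\|\bar g\|+R_k$. So (a) follows from \eqref{eq:g}.

For (b), the lower bound in \eqref{eq:K} provides a decomposition $x=\cC^{1/2}v+z'$ with $\|v\|^2+\|z'\|_k^2\le2(|w|^2+\|z\|_k^2)$. By the definition of $\cC_k$ and \eqref{eq:dk},
\[
\omega_k^{-1}\|\cC^{1/2}v\|\le\|v\|+\sqrt{T_k}\|A\cC^{1/2}v\|\le\|v\|+\sqrt{T_k}\|Ax\|+\|z'\|_k .
\]
Since $\omega_k^{-1}\|z'\|\le\|z'\|_k$, this proves (b).

For (c), estimates \eqref{eq:loewner} and \eqref{eq:g} give
\[
\sum_l\min(1,\sv_l^2)\le2\tr\bigl(\hat S(I+\hat S)^{-1}\bigr)\le4\tr\bigl(\hat S(I+S)^{-1}\bigr)\le\frac4J\sum_j\|g^j\|^2\le Cd_k .
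\]
Finally, \eqref{eq:loewner} for $k=0$ gives $E_0E_0^*\le D^{-2}+2\cC$. Hence
\[
t_0\|AE_0\|^2\le t_0\|AD^{-1}\|^2+2t_0\|H\|\le3,
\]
which completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{ILS} M.~A. Iglesias, K.~J.~H. Law, and A.~M. Stuart. Ensemble Kalman methods for inverse problems. \emph{Inverse Problems}, 29(4):045001, 2013.

\bibitem{Evensen} G.~Evensen. The ensemble Kalman filter: theoretical formulation and practical implementation. \emph{Ocean Dynamics}, 53(4):343--367, 2003.

\bibitem{Oliver} D.~S. Oliver, A.~C. Reynolds, and N.~Liu. \emph{Inverse Theory for Petroleum Reservoir Characterization and History Matching}. Cambridge University Press, 2008.

\bibitem{Iglesias} M.~A. Iglesias. A regularizing iterative ensemble Kalman method for PDE-constrained inverse problems. \emph{Inverse Problems}, 32(2):025002, 2016.

\bibitem{Hanke} M.~Hanke. A regularizing Levenberg--Marquardt scheme, with applications to inverse groundwater filtration problems. \emph{Inverse Problems}, 13(1):79--95, 1997.

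\bibitem{KNS} B.~Kaltenbacher, A.~Neubauer, and O.~Scherzer. \emph{Iterative Regularization Methods for Nonlinear Ill-Posed Problems}. De Gruyter, 2008.

\bibitem{SS1} C.~Schillings and A.~M. Stuart. Analysis of the ensemble Kalman filter for inverse problems. \emph{SIAM Journal on Numerical Analysis}, 55(3):1264--1290, 2017.

\bibitem{SS2} C.~Schillings and A.~M. Stuart. Convergence analysis of ensemble Kalman inversion: the linear, noisy case. \emph{Applicable Analysis}, 97(1):107--123, 2018.

\bibitem{BW} L.~Bungert and P.~Wacker. Complete deterministic dynamics and spectral decomposition of the linear ensemble Kalman inversion. arXiv:2104.13281.

\bibitem{BSWW} D.~Bl\"omker, C.~Schillings, P.~Wacker, and S.~Weissmann. Well posedness and convergence analysis of the ensemble Kalman inversion. \emph{Inverse Problems}, 35(8):085007, 2019. arXiv:1810.08463.

\bibitem{BSWW2} D.~Bl\"omker, C.~Schillings, P.~Wacker, and S.~Weissmann. Continuous time limit of the stochastic ensemble Kalman inversion: strong convergence analysis. arXiv:2107.14508.

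\bibitem{DL} Z.~Ding and Q.~Li. Ensemble Kalman inversion: mean-field limit and convergence analysis. \emph{Statistics and Computing}, 31, 2021.

\bibitem{CT} N.~K. Chada and X.~T. Tong. Convergence acceleration of ensemble Kalman inversion in nonlinear settings. \emph{Mathematics of Computation}, 91, 2022. arXiv:1911.02424.

\bibitem{Weissmann} S.~Weissmann. Gradient flow structure and convergence analysis of the ensemble Kalman inversion for nonlinear forward models. \emph{Inverse Problems}, 38(10):105011, 2022.

\bibitem{LRT} S.~Liu, S.~Reich, and X.~T. Tong. Dropout ensemble Kalman inversion for high dimensional inverse problems. arXiv:2308.16784.

\bibitem{LLSW} J.~Latz, A.~Leroy, C.~Schillings, and S.~Weissmann. Ensemble Kalman optimisation: breaking the subspace property by randomisation. arXiv:2612.13136.

\bibitem{PS} F.~Parzer and O.~Scherzer. On convergence rates of adaptive ensemble Kalman inversion for linear ill-posed problems. \emph{Numerische Mathematik}, 152(2):371--409, 2022.

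\bibitem{TR} M.~Tienstra and S.~Reich. Early stopping for ensemble Kalman--Bucy inversion. arXiv:2403.18353.

\bibitem{TH} M.~Tienstra and G.~Hastermann. Hyperparameter selection via early stopping for Bayesian semilinear PDEs. arXiv:2510.18547.

\bibitem{AS} O.~Al-Ghattas and D.~Sanz-Alonso. Non-asymptotic analysis of ensemble Kalman updates: effective dimension and localization. \emph{Information and Inference}, 13(1):iaad043, 2024.

\bibitem{JT} Q.~Jin and U.~Tautenhahn. On the discrepancy principle for some Newton type methods for solving nonlinear inverse problems. \emph{Numerische Mathematik}, 111:509--558, 2009. arXiv:0810.4185.

\bibitem{Cavalier} L.~Cavalier. Nonparametric statistical inverse problems. \emph{Inverse Problems}, 24(3):034004, 2008.

\bibitem{BHSW} M.~Braverman, E.~Hazan, M.~Simchowitz, and B.~Woodworth. The gradient complexity of linear regression. arXiv:1911.02212.

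\bibitem{DEM} M.~Derezi\'nski, E.~N. Epperly, and R.~A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842.

\bibitem{HHT} D.~Halikias, M.~E. Hochstenbach, and A.~Townsend. Transpose-free linear algebra. arXiv:2606.01335.

\bibitem{Richter} G.~R. Richter. An inverse problem for the steady state diffusion equation. \emph{SIAM Journal on Applied Mathematics}, 41(2):210--221, 1981.

\bibitem{NGW} R.~Nickl, S.~van de Geer, and S.~Wang. Convergence rates for penalized least squares estimators in PDE constrained regression problems. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 8(1):374--413, 2020.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, volume~I, pages 317--366. North-Holland, 2001.

\bibitem{KL} V.~Koltchinskii and K.~Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli}, 23(1):110--133, 2017.

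\end{thebibliography}

\end{document}
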